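\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Persistence for Linked Structures of Unbounded In-Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a data structure made of nodes and pointers, and change it $M$ times. Now ask to run a search in one of its old versions. A representation that allows this is called persistent. Driscoll, Sarnak, Sleator and Tarjan showed that persistence slows a search down by a constant factor if every node has boundedly many incoming pointers, and by a factor $O(\log M)$ in general. They asked whether the general bound can be improved. We show that on a pointer machine it cannot.

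Specifically, when the nodes store references and the in-degree is $p$, the optimal slowdown is $\Theta(\log\min(p,M))$. The lower bound holds even with memory $M^{5/4}$, and on average over a long search in a single version. When the nodes store only bits, which may be encoded in any way, we prove that a read-only search in memory $M(\log M)^{O(1)}$ is still slowed down by a factor $\Omega(\log\log M/\log\log\log M)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a data structure that consists of nodes joined by pointers, such as a list or a search tree, and apply a long sequence of changes to it. Normally each change destroys the previous state. We would like to keep all of the states, so that a search can later be run in any one of them.

A full copy of every state takes too much room, so the states have to share memory. A search must then work out, at every node that it visits, what this node contained at the requested time. We ask how much this costs when many pointers may lead to the same node, and the memory can be explored only by following pointers.

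\begin{defn}
A \textbf{linked structure} is a finite set of nodes with a distinguished root. Each node has one information field and at most three pointer fields. An \textbf{update step} creates a node or assigns a field. A \textbf{history} of length $M$ is a sequence of $M$ update steps, and its \textbf{versions} are the successive states of the structure. It has \textbf{in-degree} at most $p$ if in every version at most $p$ fields point to any one node.

An \textbf{access operation} names a version and starts at its root. It then makes a sequence of \textbf{access steps}, each of which reads one field of a node that has already been reached.
\end{defn}

We fix an integer $\Delta\ge2$ throughout. Logarithms are to base $2$ unless another base is shown.

\begin{defn}\label{def:memory}
A \textbf{memory} of size $S$ consists of records numbered $1,\dots,S$. Each record has $\Delta$ pointers to records and a label of at most $\Delta\log S$ bits. A null pointer is treated as a pointer to a special record.

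At the start of an access operation the machine receives at most $\Delta$ \textbf{handles}, that is, pointers to records. It may then make \textbf{probes} of two kinds.
\begin{enumerate}
\item A \textbf{move} follows one pointer from the record of a handle $h$. The result is a new handle, called a child of $h$.
\item A \textbf{test} takes two handles, possibly equal. It returns the value of a Boolean function, chosen by the machine, of the numbers and labels of their records.
\end{enumerate}
The \textbf{cost} of the operation is the number of probes. All other computation is free, and any number of handles may be kept.
\end{defn}

Tests include comparing two pointers, comparing two time stamps and reading a bit.

\begin{defn}
A \textbf{scheme} assigns a memory to every history and initial handles to every version, and specifies a procedure that carries out access operations. We consider two kinds of data.
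\begin{enumerate}
\item With \textbf{reference data}, an information field refers to a record supplied by the user, called a \textbf{value}, which is part of the memory. To read the field, the machine must produce a handle to this record.
\item With \textbf{binary data}, an information field holds a bit. To read the field, the machine must output this bit before it is told the next access step. The procedure learns about the bits in the history only through its tests. Nothing is assumed about how the memory encodes them.
\end{enumerate}
\end{defn}

Our result is the following.

\begin{thm}[Main Theorem]\label{thm:main}
There is $c=c(\Delta)>0$ for which the following hold.
\begin{enumerate}
\item Let $q$ be a sufficiently large prime and let $p\ge3$. There is a history with reference data, of length $M=\Theta(q^3)$ and in-degree at most $p$, and a family of access operations of at most $k$ steps each, where $k\ge q$, with the following property. In every memory of size at most $M^{5/4}$, more than half of these operations cost at least
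\[
c\,k\log\min(p,M).
\]
\item Let $a>0$. For arbitrarily large $M$ there is a random history with binary data of length $M$, and a random access operation of $k=\Theta(\log M)$ steps, with the following property. In every scheme whose memories have size at most $M(\log M)^a$, the expected cost of the operation is at least
\[
c\,k\,\frac{\log\log M}{\log\log\log M}.
\]
\end{enumerate}
\end{thm}

Informally, part (1) says that a search which has been running in one version for a long time still pays for a binary search at each step. Paying once at the beginning does not help, since $k$ is polynomial in $M$. The bound is matched, in linear memory, by the classical methods (see Proposition \ref{prop:upper}), so it is optimal for every $p$.

Part (2) says that constant slowdown stays out of reach even if the scheme may pack the data or replace it by arbitrary functions of it. We do not know whether this bound is tight. It concerns searches that leave the memory unchanged and that inspect labels through tests with one-bit outcomes. Part (1) needs neither restriction (see Remark \ref{rem:writes}). Neither part applies to machines with address arithmetic.

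\subsection{Background}

General methods for persistence were developed by Driscoll, Sarnak, Sleator and Tarjan \cite{DSST}, following the work of Sarnak and Tarjan on planar point location \cite{ST}. Their \emph{fat node} method keeps all past contents of a field in a search tree. It applies to every linked structure, and takes linear space and $O(\log M)$ time per step. Their \emph{node copying} method removes the logarithm when the in-degree is bounded, and Brodal \cite{Bro} later made its update bounds worst-case. Kaplan's survey \cite{Kap} gives further references. Our setting, in which old versions are only read, is called partial persistence. Lower bounds for it also hold for full persistence, in which old versions may be changed.

Among the problems at the end of \cite{DSST} is to find a method more efficient than fat nodes for structures of unbounded in-degree. Dietz \cite{Die} obtained an expected amortized slowdown of $O(\log\log M)$ on a random access machine. This leaves the question for pointer machines \cite{Tar,Sch}, on which the two methods above run, and Theorem \ref{thm:main} answers it. Lower bounds for predecessor search \cite{PT} apply to a single access at an arbitrary place in an arbitrary version. They do not bound the cost per step of an operation that starts at the root and stays in one version. We know of no earlier superconstant bound for that cost.

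The closest earlier work is on lower bounds for reporting problems. Chazelle \cite{Cha} showed that a pointer machine needs much memory if it quickly reports many large sets with small pairwise intersections. Lemma \ref{lem:pairs} is his argument, and what we add in part (1) is the history to which it applies. Arguments of this type were used for fractional cascading in two dimensions by Chazelle and Liu \cite{CL}, and Afshani \cite{Afs} proved a pointer machine lower bound for its dynamic version. These results require the machine to reach a record for each reported item. Similarly, the separation of pointers from addresses by Ben-Amram and Galil \cite{BG} assumes that the data is incompressible.

Part (2) has no such assumption, and its proof borrows two ideas from the cell-probe model. One is cell sampling \cite{Sie,PTW}: a small random part of the memory still answers too many queries. The other is to sort probes by the age of what they touch \cite{FS,PD}. Larsen \cite{Lar} combined the two for dynamic problems. Here the memory is static, and the ages are those of the handles within a single operation.

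\subsection{Overview of the Proof}

Both histories, which are described in Section \ref{sec:histories}, have the same shape. A small set of \emph{shared} nodes is rewritten many times, and a large part that never changes points to them. An operation walks through the large part and reads the shared nodes that it sees on the way.

For reference data, a cheap operation must find many pairs of its values close together in the memory. We arrange that no pair of values is read by two different operations, and then there are too many pairs to fit. This is done in Section \ref{sec:pairs}.

For binary data, the operation walks down a binary tree. Stop it at some node and consider all continuations by a few more steps. Between them they read many bits, and they explore only small neighborhoods of the handles that the machine holds. We use this in Section \ref{sec:certificates} to compress the random bits of the history, treating the handles according to their age.
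\begin{enumerate}
\item Old handles are common to many walks, so we can afford to write down their neighborhoods.
\item There are few recent handles, so for many walks all of them lie in a small set of records, most of which is chosen once for all versions (Lemma \ref{lem:sample}).
\item For handles of intermediate age we write down the outcome of every test. There are about $\log\log M/\log\log\log M$ disjoint choices for the intermediate range. If the scheme is too fast, one of these ranges is rarely tested (Lemma \ref{lem:range}).
\end{enumerate}

Sections \ref{sec:pairs} and \ref{sec:certificates} are independent. Part (1) needs only Subsection \ref{sub:lines} and Section \ref{sec:pairs}.

\section{Construction of the Histories}\label{sec:histories}

In both constructions the shared nodes form a list, to which the root points. The history first builds the structure, and then goes through a number of \textbf{phases}. Each phase assigns the information field of every shared node. By \emph{version $\kappa$} we mean the version at the end of phase $\kappa$.

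\subsection{Lines in the Affine Plane}\label{sub:lines}

Let $q$ be a prime, let $p\ge3$, and put $j=\lceil\log q/\log(p-1)\rceil$.

\begin{defn}\label{def:lines}
The history $H_{q,p}$ builds the following structure.
\begin{enumerate}
\item There is a shared node for each point $x\in\mathbb F_q^2$.
\item For each of the $q^2$ non-vertical lines $L$ there is a list of $q$ \textbf{entries} $(L,x)$, one for each $x\in L$. A balanced binary tree leads from the root to the heads of these lists.
\item For each $x$, the $q$ entries $(L,x)$ are the leaves of a tree whose pointers lead towards the shared node $x$. This tree has depth at most $j$ and at most $q$ inner nodes, each with at most $p-1$ incoming pointers from the tree.
\end{enumerate}
There are $q$ phases. Phase $\kappa$ stores a new value $v(\kappa,x)$ in each shared node $x$.

The \textbf{operation $(\kappa,L)$} runs in version $\kappa$. It finds the list of $L$, and from each entry $(L,x)$ it walks to $x$ and reads $v(\kappa,x)$.
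\end{defn}

To get the tree in (3), keep $q$ leaves of a complete $(p-1)$-ary tree of depth $j$, and contract the nodes that are left with one child. The history has in-degree at most $p$, and its length is $M=\Theta(q^3)$ uniformly in $p$. There are $q^3$ operations. For large $q$, each has at most $k=5qj$ steps. Since $\log(p-1)\ge\frac12\log p$ and $M\le q^4$, we have
\begin{equation}\label{eq:steps}
j\le\frac{3\log q}{\log\min(p,q)},\qquad\text{and so}\qquad k\log\min(p,M)\le60\,q\log q .
\end{equation}

\begin{lem}\label{lem:unique}
Any two distinct values are read together by at most one operation.
\end{lem}

\begin{proof}
If $(\kappa,L)$ reads both, then they are $v(\kappa,x)$ and $v(\kappa,x')$ for distinct points $x,x'$ of $L$. This determines $\kappa$ and $L$.
\end{proof}

\subsection{A Tree with Scattered Pointers}

The second construction depends on integers $\ell,m,K,d$, which are fixed in Definition \ref{def:parameters}. Write $[m]=\{1,\dots,m\}$, and let $f$ be a map from the binary words of length at most $\ell$ to $[m]$.

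\begin{defn}
For $b\in\{0,1\}^{[K]\times[m]}$, the history $H_b$ builds $m$ shared nodes and a complete binary tree of depth $\ell$, to which the root points. The nodes of the tree are named by binary words. The node $y$ points to its two children, if it has any, and to the shared node $f(y)$. There are $K$ phases, and phase $\kappa$ stores the bit $b(\kappa,x)$ in each shared node $x$.

For $\omega\in\{0,1\}^\ell$, the \textbf{operation $(\kappa,\omega)$} walks down the tree in version $\kappa$. In \textbf{round} $t$, for $1\le t\le\ell$, it reveals $\omega_t$, goes to the node $\omega_1\cdots\omega_t$, and reads the bit $b(\kappa,f(\omega_1\cdots\omega_t))$. The round lasts until the next letter is revealed or the operation ends. Round $0$ is the time before $\omega_1$ is revealed.
\end{defn}

This operation has $3\ell+1$ steps. We need $f$ to have the property that different parts of the tree see different shared nodes.

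\begin{defn}\label{def:dispersing}
Let $X\subset[m]$. A word $y$ of length at most $\ell-d$ is \textbf{$X$-bad} if $f(yw)\in X$ for at least a quarter of the words $w\in\{0,1\}^d$. The map $f$ is \textbf{dispersing} if:
\begin{enumerate}
\item[(F1)] For every $t\le\ell-d$ and every $X$ with $|X|\le m/16$, fewer than $m$ words of length $t$ are $X$-bad.
\item[(F2)] For every word $u$ and every $n\le\ell/16$ with $|u|+n\le\ell$, the map $f$ takes at least $2^n-16$ values on $u\{0,1\}^n$.
\end{enumerate}
\end{defn}

\subsection{Values of the Parameters}

From now on, asymptotic statements about the second construction refer to $\ell\to\infty$, with $\Delta$ and $a$ fixed.

\begin{defn}\label{def:parameters}
Let $\ell$ be a large multiple of $32$, and put $\lambda=\lceil\log\ell\rceil$. Define:
\begin{enumerate}
\item $m=2^{\ell/4}$ and $K=2^{3\ell/4}$,
\item $d=4\lambda$ and $r=\lambda^3$,
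\item $\tau_i=\lambda^{7i}$ for $i\ge0$, and $R=\max\{i:\tau_i\le\ell/32\}$,
\item $S=2^{\ell+\lambda^3}$ and $\pi=2^{-\lambda^4}$.
\end{enumerate}
\end{defn}

The array $b$ has $Km=2^\ell$ bits. All the histories $H_b$ have the same length $M=\Theta(2^\ell)$, and $M(\log M)^a\le S$. We also have
\begin{equation}\label{eq:parameters}
2^d\ge\ell^4,\qquad \tau_R+d\le\frac{\ell}{16},\qquad R\le\lambda,\qquad R=\Theta\left(\frac{\log\log M}{\log\log\log M}\right).
\end{equation}

\begin{prop}\label{prop:dispersing}
For large $\ell$ there is a dispersing map.
\end{prop}

\begin{proof}
Choose the values of $f$ independently and uniformly. Put $N=2^d$. If $|X|\le m/16$, then a given word is $X$-bad with probability at most
\[
\binom{N}{N/4}16^{-N/4}\le(e/4)^{N/4}\le2^{-N/8}.
\]
These events are independent for distinct words of the same length. We take a union bound over $t$, $X$ and sets of $m$ words. It shows that (F1) fails with probability at most $\ell\,2^m\,2^{\ell m}\,2^{-mN/8}=o(1)$.

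For (F2), reveal the $2^n$ values one at a time. Each repeats an earlier one with conditional probability at most $2^n/m$. The probability of $16$ or more repetitions is therefore at most $(2^{2n}/m)^{16}\le2^{-2\ell}$. There are at most $\ell\,2^{\ell+1}$ pairs $(u,n)$, so (F2) also fails with probability $o(1)$.
\end{proof}

\section{The Set of Close Pairs}\label{sec:pairs}

\subsection{Close Pairs in a Cheap Operation}

Fix a memory for $H_{q,p}$.

\begin{defn}
Two distinct values are \textbf{$D$-close} if there is a record from which each of them can be reached in at most $D$ moves.
\end{defn}

At most $\Delta^{D+1}$ records can be reached in this way from one record. A memory of size at most $M^{5/4}$ therefore has at most $M^{5/4}\Delta^{2D+2}$ pairs of $D$-close values.

\begin{lem}\label{lem:pairs}
Let $q\ge2\Delta$. If the operation $(\kappa,L)$ can be carried out with at most $T$ moves, then at least $q/4$ pairs of the values that it reads are $(8T/q)$-close.
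\end{lem}

\begin{proof}
The handles form a forest with at most $\Delta$ trees and at most $T$ edges. For each of the $q$ values, mark one handle that points to it. List the marked handles of each tree in depth-first order, and consider the pairs that are consecutive in these lists. There are at least $q-\Delta\ge q/2$ such pairs.

A depth-first tour uses each edge twice, so the distances in the forest between the members of these pairs add up to at most $2T$. Hence at most $q/4$ of the distances exceed $8T/q$. For each of the other pairs, the record of the lowest common ancestor shows that the two values are $(8T/q)$-close.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (1)}

Let $T=\frac1{100}q\log_\Delta q$, and suppose that at least half of the $q^3$ operations can be carried out with at most $T$ moves. By Lemma \ref{lem:unique}, the pairs that Lemma \ref{lem:pairs} gives for different operations are different. Therefore
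\[
\frac{q^3}{2}\cdot\frac q4\le M^{5/4}\Delta^{16T/q+2}=O\left(q^{15/4}\cdot q^{16/100}\right),
\]
which is false for large $q$. So more than half of the operations cost more than $T$. By \eqref{eq:steps},
\[
T\ge\frac{k\log\min(p,M)}{6000\log\Delta}.
\]
This proves part (1). \qed

\begin{rem}\label{rem:writes}
The proof counts only moves. It allows labels of any size, and a machine that knows the whole memory and the whole operation in advance.

It also allows the machine to create and change records during the operation. Consider a record that existed at the start. The first handle to it is either an initial handle, or is obtained from an unchanged pointer of another such record, because the machine can write only pointers that it already holds. Lemma \ref{lem:pairs} thus applies to the memory as it was at the start of the operation.

Consequently, in a sequence of independent uniformly random operations, each has expected cost at least $T/2$ as long as the memory has size at most $M^{5/4}$. Neither amortization nor randomization avoids the bound.
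\end{rem}

\begin{rem}
Fractional cascading \cite{CG} finds one key in the sorted catalogs at $k$ connected vertices of a graph of degree $p$. It takes time $O(\log M+k\log p)$, where $M$ is the total size. The proof above shows that the factor $\log p$ is needed on a pointer machine. Take the pointer graph of Definition \ref{def:lines}, which has degree at most $p+3$. Give each shared node $x$ the catalog $[q]$, and let $v(\kappa,x)$ be the record of its element $\kappa$. A search for $\kappa$ along the route of $(\kappa,L)$ has to reach the same $q$ records as that operation.
\end{rem}

\subsection{Sharpness of the Bound}

The matching upper bound is the node copying method of \cite{DSST}. We recall it in order to show how it depends on $p$.

\begin{prop}\label{prop:upper}
Let $\Delta$ be a sufficiently large constant. There is a scheme that gives every history of length $M$ and in-degree at most $p$, where $p\ge2$, a memory of size $O(M)$ in which each access step costs $O(\log\min(p,M))$.
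\end{prop}

\begin{proof}
Represent each node by a succession of copies, and let pointer fields name copies. A copy holds the fields of the node at the time when the copy was made. It also holds at most $2p$ later assignments, with time stamps, in one balanced search tree for each field. When a copy receives its $2p$-th assignment, make a new copy. Then reassign, with the current time stamp, the at most $p$ fields that point to the node.

Suppose that $A$ assignments have been stored so far. At most $A/(2p)$ copies have been filled, so $A\le M+A/2$, and hence $A\le2M$. In particular, every cascade of reassignments ends. The initial handle of a version points to a record that holds its time stamp and a pointer to the copy of the root that was current at that time. Reading a field takes one search among at most $\min(2p,2M)$ time stamps.
\end{proof}

\section{The Set of Certificates}\label{sec:certificates}

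Fix a dispersing map $f$, as given by Proposition \ref{prop:dispersing}, and a scheme that gives every $H_b$ a memory of size at most $S$. Let $b$, $\kappa$ and $\omega$ be independent and uniform, and let $P_t$ be the number of probes in round $t$. In this section we assume that
\begin{equation}\label{eq:fast}
\mathbb E\sum_{t=0}^{\ell}P_t\le\alpha\ell,\qquad\text{where }\alpha=\frac R{2000},
\end{equation}
and derive a contradiction. A randomized scheme that never errs and always respects the size bound is covered as well, since its random choices can be fixed without increasing the left side of \eqref{eq:fast}.

Everything that the machine does in rounds $0,\dots,t$ is determined by $b$, $\kappa$ and $\omega_1\cdots\omega_t$. We use this repeatedly.

\subsection{Existence of a Rarely Tested Range of Ages}

A handle is \textbf{born} in the round in which it is produced. The initial handles are born in round $0$.

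\begin{defn}
Fix a round $t$. The \textbf{anchor} of a handle is its nearest ancestor, possibly the handle itself, that was born in round $t$ or earlier. The \textbf{age} of an anchor born in round $s$ is $t-s$. A test made after round $t$ has \textbf{class $i$} if the anchor of at least one of its two handles has age in $[\tau_i,\tau_{i+1})$.
\end{defn}

\begin{defn}\label{def:regular}
Fix $t$, $i$, $b$ and $\kappa$. A word $y$ of length $t$ is \textbf{regular} if the following hold for the operations in version $\kappa$ that begin with $y$.
\begin{enumerate}
\item[(a)] $P_0+\dots+P_t\le\ell^2$.
\item[(b)] $P_{t-\tau_i+1}+\dots+P_t\le\lambda^2\tau_i$.
\item[(c)] $P_{t+1}+\dots+P_{t+d}\le r$ for at least $7/8$ of the continuations $w\in\{0,1\}^d$.
\item[(d)] $Q(y)\le2^d/8$. Here $Q(y)$ is the sum, over $1\le n\le d$ and $w\in\{0,1\}^n$, of the number of tests of class $i$ made in round $t+n$ of an operation that begins with $yw$.
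\end{enumerate}
\end{defn}

\begin{lem}\label{lem:range}
There are $t\in(\ell/2,3\ell/4]$ and $i\in\{0,\dots,R-1\}$ such that, for uniformly random $b$, $\kappa$ and $y\in\{0,1\}^t$, the word $y$ is regular with probability at least $0.9$.
\end{lem}

\begin{proof}
Choose $t$ and $i$ uniformly from these ranges, independently of each other and of $b,\kappa,\omega$. Let $y=\omega_1\cdots\omega_t$. There are $\ell/4$ choices of $t$. So \eqref{eq:fast} gives
\[
\mathbb E P_{t+n}\le4\alpha\qquad\text{for every fixed $n$ with }|n|\le\ell/4.
\]
We apply Markov's inequality to each condition, using $\alpha\le\lambda$.

Condition (a) fails with probability at most $\alpha/\ell$, and condition (b) with probability at most $4\alpha/\lambda^2\le4/\lambda$. The probability that $P_{t+1}+\dots+P_{t+d}>r$ is at most $4\alpha d/r\le16/\lambda$. Hence (c) fails with probability at most $128/\lambda$.

For a given $t$, a test has at most two classes. The expected number of tests of class $i$ in round $t+n$ is therefore at most $8\alpha/R$, and
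\[
\mathbb E\,Q(y)\le\sum_{n=1}^d2^n\cdot\frac{8\alpha}R\le\frac{16\alpha}R\,2^d.
\]
So (d) fails with probability at most $128\alpha/R=0.064$.

In total, $y$ fails to be regular with probability at most $0.064+o(1)<0.1$. This remains true for some fixed $t$ and $i$.
\end{proof}

Fix such $t$ and $i$, and put
\[
Z=2^{\tau_{i+1}},\qquad G=\lceil Z^{1/2}\rceil,\qquad \gamma=\lambda^2\tau_i.
\]
By Definition \ref{def:parameters},
\begin{equation}\label{eq:Z}
Z\ge2^{\lambda^7},\qquad \gamma\le\log Z,\qquad \pi^{\gamma}=Z^{-1/\lambda}.
\end{equation}

A \textbf{stem} is a pair $(\kappa,u)$, where $u$ is a word of length $t-\tau_{i+1}$. Its \textbf{extensions} are the $Z$ words of length $t$ that begin with $u$. We call a stem regular if at least half of its extensions are regular. By Lemma \ref{lem:range}, a random stem for a random $b$ is regular with probability at least $0.8$.

Let $\mathcal B$ be the set of arrays $b$ for which at least a fraction $0.6$ of the stems are regular. By Markov's inequality, $\mathcal B$ contains at least half of all arrays.

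\subsection{A Small Set of Records that Serves Many Stems}

Fix $b\in\mathcal B$ and its memory.

\begin{defn}
For a regular extension $y$ of the stem $(\kappa,u)$, let $C(\kappa,y)$ be the set of records of the handles born in rounds $t-\tau_i+1,\dots,t$. A record is \textbf{heavy} for the stem if it belongs to $C(\kappa,y)$ for more than $Z^{3/4}$ regular extensions $y$.

A set $\Sigma$ of records \textbf{covers} a regular extension $y$ if every record of $C(\kappa,y)$ is heavy or lies in $\Sigma$. It \textbf{serves} the stem if it covers at least $G$ of its extensions.
\end{defn}

By condition (b) we have $|C(\kappa,y)|\le\gamma$. So a stem has at most $\gamma Z^{1/4}$ heavy records.

\begin{lem}\label{lem:sample}
There is a set $\Sigma$ of at most $2\pi S$ records such that, for at least $K/3$ values of $\kappa$, it serves more than $m$ stems $(\kappa,u)$.
\end{lem}

\begin{proof}
Put each record in $\Sigma$ independently with probability $\pi$. Fix a regular stem, and let $Y$ be the number of its covered extensions. By \eqref{eq:Z},
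\[
\mathbb EY\ge\tfrac12Z\pi^\gamma=\tfrac12Z^{1-1/\lambda}.
\]
The events that $y$ is covered and that $y'$ is covered are independent, unless $C(\kappa,y)$ and $C(\kappa,y')$ share a record that is not heavy. For each $y$ this happens for at most $\gamma Z^{3/4}$ words $y'$, counting $y'=y$. Thus $\operatorname{Var}Y\le\gamma Z^{7/4}$. Since $G\le\frac12\mathbb EY$, Chebyshev's inequality gives
\[
\Pr(Y<G)\le16\,\gamma\,Z^{-1/4+2/\lambda}=o(1).
\]

It follows that with probability $1-o(1)$ at least half of all stems are served. Also, $|\Sigma|\le2\pi S$ with probability at least $1/2$. Fix $\Sigma$ with both properties. Then for at least a third of the values of $\kappa$, at least a quarter of the stems $(\kappa,u)$ are served. For each such $\kappa$, the number of served stems is at least $\frac14\cdot2^{\ell/2-\ell/32}>m$.
\end{proof}

\subsection{Definition and Properties of Certificates}

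We now describe strings from which parts of $b$ can be recovered. The decoder knows $f$, $t$, $i$ and the access procedure. It does not know $b$ or the memory.

The \textbf{ball} around a record is the list of the numbers, labels and pointers of all records that can be reached from it in at most $r$ moves. It can be written with
\begin{equation}\label{eq:ball}
\beta=O(\ell\Delta^{r+1})=2^{O(\lambda^3)}
\end{equation}
bits.

\begin{defn}
The \textbf{certificate} of a regular word $y$ in version $\kappa$ consists of:
\begin{enumerate}
\item the word $y$, the outcomes of all tests in rounds $0,\dots,t$, and the record numbers of all handles born in these rounds;
\item the outcomes of those tests counted by $Q(y)$ that are among the first $r$ probes after round $t$ on their branch, in depth-first order of the continuations.
\end{enumerate}
A \textbf{batch} for a served stem $(\kappa,u)$ consists of the balls around its heavy records, the balls around the records of all handles born in rounds $0,\dots,|u|$, and the certificates of $G$ covered extensions.
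\end{defn}

The handles born in rounds $0,\dots,|u|$ are the same for all extensions of the stem, so their balls are written only once.

\begin{lem}\label{lem:length}
A batch can be written, in a fixed format, with $G2^d/4$ bits.
\end{lem}

\begin{proof}
By condition (a), the first part of a certificate takes $O(\ell^3)$ bits. By condition (d), the second part takes at most $2^d/8$ bits. Since $2^d\ge\ell^4$, a certificate fits in $2^d/6$ bits. By (a), \eqref{eq:Z} and \eqref{eq:ball}, the balls take at most
\[
(\gamma Z^{1/4}+\ell^2+\Delta)\,\beta=Z^{1/4+o(1)}
\]
bits. Together with their number, they fit in $G$ bits. We pad every part to a fixed length, and note that $G+G2^d/6\le G2^d/4$.
\end{proof}

\begin{lem}\label{lem:decode}
Suppose that the decoder is given $\kappa$, the balls around the records of $\Sigma$, and a batch for $(\kappa,u)$. For each word $y$ certified in the batch, it can find $b(\kappa,f(yw))$ for at least $7/8$ of the words $w\in\{0,1\}^d$, and it knows for which $w$ it has succeeded.
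\end{lem}

\begin{proof}
The first part of the certificate allows the decoder to replay the procedure up to the end of round $t$. It then runs the procedure on the tree of continuations of length $d$, in depth-first order. It abandons a branch just before the $(r+1)$-st probe after round $t$. By condition (c), at least $7/8$ of the branches are completed.

A move has no outcome, so to simulate it the decoder only records the new handle's parent and the pointer that was followed. In this way it knows the anchor of every handle, the age and record number of that anchor, and the sequence of at most $r$ moves that leads from the anchor to the handle.

It remains to find the outcome of each test. If the test has class $i$, the outcome is the next bit in the second part of the certificate. Otherwise, each of the two anchors is of one of the following kinds.
\begin{enumerate}
\item Its age is at least $\tau_{i+1}$. Then it was born in round $|u|$ or earlier, and its ball is in the batch.
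\item Its age is less than $\tau_i$. Then its record belongs to $C(\kappa,y)$. Since $y$ is covered, this record is heavy or lies in $\Sigma$, and again its ball is known.
\end{enumerate}
So the decoder can find the numbers and labels of both tested records and evaluate the test. On a completed branch $w$, the output of round $t+d$ is $b(\kappa,f(yw))$.
\end{proof}

\begin{lem}\label{lem:gain}
Suppose that $\Sigma$ serves more than $m$ stems $(\kappa,u)$ for some $\kappa$, and let $X\subset[m]$ satisfy $|X|\le m/16$. Then there is a batch from which the decoder finds $b(\kappa,x)$ for at least $G2^d/2$ elements $x\notin X$.
\end{lem}

\begin{proof}
By (F1), fewer than $m$ words of length $t$ are $X$-bad. Hence some served stem $(\kappa,u)$ has no $X$-bad extension. Take a batch for this stem.

Consider the $G2^d$ words $yw$ with $y$ certified in the batch and $w\in\{0,1\}^d$. By Lemma \ref{lem:decode}, the decoder succeeds on at least $7/8$ of them. At most $1/4$ of them are mapped into $X$. All of them belong to $u\{0,1\}^n$ for $n=\tau_{i+1}+d$, and $n\le\ell/16$ by \eqref{eq:parameters}. By (F2), every subset $A$ of $u\{0,1\}^n$ satisfies $|f(A)|\ge|A|-16$. The number of elements outside $X$ for which the decoder finds the bit is therefore at least $\frac58G2^d-16\ge\frac12G2^d$.
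\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (2)}

Assume \eqref{eq:fast}. For $b\in\mathcal B$, choose $\Sigma$ as in Lemma \ref{lem:sample}, and encode $b$ in three parts.
\begin{enumerate}
\item Write the size of $\Sigma$ and the balls around its records.
\item For each $\kappa$, write a number of batches, followed by the batches themselves. If $\Sigma$ serves at most $m$ stems $(\kappa,u)$, this number is zero. Otherwise, let $X$ be the set of $x$ for which the batches chosen so far reveal $b(\kappa,x)$, and add batches by Lemma \ref{lem:gain} until $|X|>m/16$.
\item Write, in lexicographic order, all bits of $b$ that the batches do not reveal.
\end{enumerate}
By Lemma \ref{lem:decode}, the first two parts determine the revealed bits and their positions. So the code determines $b$.

By \eqref{eq:ball}, the first part has length at most
\[
O(\ell)+2\pi S\beta=O(\ell)+2^{\ell-\lambda^4+O(\lambda^3)}=o(2^\ell).
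\]
Each version has at most $m$ batches, so their numbers take $O(K\ell)=o(2^\ell)$ bits.

Let $W$ be the total number of revealed bits. By Lemma \ref{lem:sample},
\[
W\ge\frac K3\cdot\frac m{16}=\frac{2^\ell}{48}.
\]
By Lemmas \ref{lem:length} and \ref{lem:gain}, each batch reveals at least twice as many new bits as it occupies. The whole code therefore has length at most
\[
o(2^\ell)+\frac W2+(2^\ell-W)\le\left(1-\frac1{96}+o(1)\right)2^\ell .
\]
For large $\ell$ there are fewer than $2^{2^\ell-1}$ strings of at most this length, whereas $|\mathcal B|\ge2^{2^\ell-1}$. This is a contradiction.

Hence \eqref{eq:fast} is false, and the expected cost of the operation $(\kappa,\omega)$ exceeds $R\ell/2000$. The operation has $k=3\ell+1=\Theta(\log M)$ steps, so part (2) follows from the estimate for $R$ in \eqref{eq:parameters}. \qed

\end{document}
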